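\documentclass[prd,12pt,preprint,tightenlines,showpacs,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{The chiral gauge model of meson interactions: the KSRF relation
from the Higgs mechanism and the status of scalar mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renormalizable $U_0(1)\times U(1)\times SU(2)$ gauge model of $\gamma$,
$\omega$ and $\rho$ is constructed in which the strong interactions are exactly
chirally invariant and $a_0(980)$, $f_0(980)$ are Higgs bosons. Universality,
vector dominance and the KSRF relation $m_\rho^2=2g_{\rho\pi\pi}^2f_\pi^2$
hold at the tree level without adjustment of any coupling. They give
$\Gamma(\rho\to\pi\pi)=148$ MeV, while linear chiral models with
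bifundamental scalars give at most 74 MeV. The scalar multiplet is shown to be
forced. Without isospin-two bosons, any gauge group with $n$ isotriplets obeys
the sharp bound $4g_{\rho\pi\pi}^2f_\pi^2/m_\rho^2\le\frac43[1-(n+1)^{-2}]$.
With one isotriplet and isospins up to two, the KSRF value is the maximum, and
a single representation attains it. In that case $f_0(980)$ carries at most
about $10\%$ of the radial mode responsible for the $\rho$ mass.
\end{abstract}

\pacs{12.40.Vv, 11.30.Rd, 13.25.Jx}
\maketitle

\section{Description of the chiral gauge model}

Light vector mesons can be treated as gauge bosons of a renormalizable theory
with spontaneous symmetry breaking \cite{BH}. The light scalar mesons are then
candidates for its Higgs bosons \cite{Torn}. Beylin, Kuksa and Vereshkov
\cite{BKV} realized this idea with the group $U_0(1)\times U(1)\times SU(2)$,
the $\sigma$-model fields and two Higgs doublets, whose remnants are
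$a_0(980)$ and $f_0(980)$. Their $SU(2)$ is the diagonal subgroup of the chiral
group, so the strong gauge coupling itself breaks chiral symmetry. Also,
$m_\rho$ and $f_\pi$ come from unrelated vacuum shifts, and the $\rho$ width
is an input. The chiral generalization was left there as an open problem.

The obstacle to such a generalization is seen in the ratio
\begin{equation}\label{a}
a_\rho=4g_{\rho\pi\pi}^2f_\pi^2/m_\rho^2 .
\end{equation}
The data give $a_\rho\simeq2$, which is the KSRF relation \cite{KSRF}. In the
nonrenormalizable hidden local symmetry Lagrangian this ratio is a free
parameter \cite{HLS}. The value 2 has been obtained there from extra
conditions on the pion form factor \cite{Kom} or on
$\pi\pi\to\rho_L\rho_L$ \cite{LW}, and from a large-$N$ resummation
\cite{Yam}. The renormalizable chiral models with Higgs $a_0$ and $f_0$ of
Kitano \cite{Kit} and of Kitano, Nakamura and Yokoi \cite{KNY} have
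$a_\rho\le1$ at the tree level. The supersymmetric examples of vector
dominance in \cite{Kom} have a different symmetry breaking pattern, as noted
in \cite{Kit}.

We show that $a_\rho=2$ follows from the choice of the Higgs representation.
Let $\Phi$ be a complex $4\times3$ matrix. The global chiral group
$SU_L(2)\times SU_R(2)$ acts on its row index as $SO(4)$, and the gauge
$SU(2)$ acts on its column index as $SO(3)$. Thus $\Phi$ has spins
$(j_L,j,j_R)=(\frac12,1,\frac12)$. Chiral condensates in the adjoint
representation of a gauge group were introduced by Wetterich, and for two
flavors by Berges and Wetterich, to describe spontaneously broken color
\cite{Wet}. We use the same vacuum alignment. We add a complex singlet $\chi$
and take
\begin{align}
L&=\tfrac12|D_\mu\Phi|^2+\tfrac12|D_\mu\chi|^2-U
-\tfrac14B_{\mu\nu}^2-\tfrac14\omega_{\mu\nu}^2-\tfrac14(V^b_{\mu\nu})^2,
\label{L}\\
D_\mu\Phi&=\partial_\mu\Phi-g_0B_\mu J\Phi+g_2\Phi\,\epsilon^bV^b_\mu
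-ig_1\omega_\mu\Phi,\qquad
D_\mu\chi=(\partial_\mu-ig_1\omega_\mu)\chi .\nonumber
\end{align}
Here $|A|^2=\tr A^\dagger A$, $(\epsilon^b)_{cd}=\epsilon_{bcd}$ and
$J={\rm diag}(\epsilon^3,0)$. Only the electromagnetic coupling $g_0$ breaks
chiral symmetry, and we neglect it in strong vertices and masses. With
$P={\rm diag}(1,1,1,-1)$, parity acts as $\Phi\to P\Phi$, and $G$-parity as
$\Phi\to P\Phi^*$, $\chi\to\chi^*$, $\omega\to-\omega$.

Put $H=\Phi^\dagger\Phi$, $M=\Phi^T\Phi$, and let the subscript 0 denote the
traceless part. There are ten invariants of degree two or four. Five are
$\tr H$, $|\chi|^2$, $|\chi|^4$, $|\chi|^2\tr H$ and $\re(\chi^{*2}\tr M)$.
The others are the five contractions of $\Phi\Phi\Phi^*\Phi^*$, familiar from
superfluid $^3$He \cite{He}. The potential
\begin{align}
U={}&\Lambda\bigl(\tr H-3u^2,\;|\chi|^2-w^2\bigr)
+\lambda_1|\im H|^2+\lambda_2|\re H_0|^2+\lambda_3|M_0|^2\nonumber\\
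&+\lambda_4\bigl(3\tr HH^*-|\tr M|^2\bigr)+\lambda_5|\im(\chi^*\Phi)|^2
\label{U}
\end{align}
contains all ten with independent coefficients. We take $\Lambda$ to be a
positive definite quadratic form, $u,w,\lambda_2,\lambda_5>0$ and
$\lambda_1,\lambda_3,\lambda_4\ge0$.

Every term of (\ref{U}) is nonnegative. To see this for the $\lambda_4$ term,
write $\Phi=EH^{1/2}$ with $E^\dagger E=1$. Then
$\tr M=\tr[E^TE\,H^{1/2}(H^*)^{1/2}]$ and $|E^TE|^2\le3$, so the
Cauchy--Schwarz inequality gives $|\tr M|^2\le3\tr HH^*$. If $U=0$, we can
gauge $\chi$ to $w$. The $\lambda_5$ term then makes $\Phi$ real, and the
$\Lambda$ and $\lambda_2$ terms give $\Phi^T\Phi=u^2$. Since $SO(4)$ is
transitive on orthonormal triples in $\mathbb R^4$, the global minimum is
unique up to symmetry:
\begin{equation}\label{vac}
\langle\Phi\rangle=u\begin{pmatrix}1_3\\0\end{pmatrix},\qquad
\langle\chi\rangle=w .
\end{equation}
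Equal rotations of the first three rows and of the columns leave it invariant.
They form the isospin group.

Substitution of (\ref{vac}) into (\ref{L}) gives the vector mass terms
\[
u^2\bigl[g_2^2(V^1)^2+g_2^2(V^2)^2+(g_2V^3-g_0B)^2\bigr]
+\tfrac12g_1^2(3u^2+w^2)\,\omega^2 .
\]
The photon is massless, with $e=g_0g_2/(g_0^2+g_2^2)^{1/2}$ as in \cite{BKV}.
The other masses are $m_\rho^2=2g_2^2u^2$ and $m_\omega^2=g_1^2(3u^2+w^2)$.

An axial rotation by a small angle $\alpha$ in the $(b,4)$ plane shifts
$\re\Phi_{4b}$ by $\alpha u$. Hence $\pi^b=\re\Phi_{4b}$ are the Goldstone
bosons. They do not mix with gauge fields, because the fourth row of
$D_\mu\langle\Phi\rangle$ vanishes, and so $f_\pi=u$. By (\ref{L}) they couple
to $V^b_\mu$ as a gauge triplet and do not couple to $B_\mu$. Therefore
\begin{equation}\label{main}
g_{\rho\pi\pi}=g_2,\qquad m_\rho^2=2g_{\rho\pi\pi}^2f_\pi^2,\qquad
F_\pi(q^2)=\frac{m_\rho^2}{m_\rho^2-q^2},
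\end{equation}
where $F_\pi$ is the electromagnetic form factor. The factor 2 is just
$|\epsilon^3|^2$. Relations (\ref{main}) hold on an open set of the parameters
of the most general invariant Lagrangian. They are thus natural in the sense
of \cite{GP}: no counterterm is available for them, and their strong loop
corrections are finite.

To find the scalar spectrum, write $\chi=w+\chi_1+i\chi_2$. Write the fourth
row of $\Phi$ as $\pi+i\pi'$, and its upper block as
\[
\bigl[u+(h+ih')/\sqrt3\bigr]1_3+s+is'+r+ir' ,
\]
with $s,s'$ real symmetric traceless and $r,r'$ real antisymmetric. To first
order
\[
\tr H-3u^2=2\sqrt3\,uh,\qquad H_0=2u(s+ir'),\qquad M_0=2u(s+is').
\]
The $\lambda_4$ invariant equals
$(\tr H)^2-|\tr M|^2+3|\re H_0|^2-3|\im H|^2$. To second order its first two
terms give $12u^2(|s'|^2+|r'|^2+\pi'^2)$. The quadratic part of $U$ is
therefore
\begin{align*}
&\Lambda(2\sqrt3\,uh,2w\chi_1)
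+\lambda_5\bigl[w^2(|r'|^2+|s'|^2+\pi'^2)+(wh'-\sqrt3\,u\chi_2)^2\bigr]\\
&\quad+4u^2\bigl[\lambda_1|r'|^2+(\lambda_2+\lambda_3+3\lambda_4)|s|^2
+(\lambda_3+3\lambda_4)|s'|^2+3\lambda_4\pi'^2\bigr].
\end{align*}
The fields $r$ and $\sqrt3\,uh'+w\chi_2$ are absorbed by $\rho$ and $\omega$.
The fields $h,\chi_1$ give two $I^G(J^P)=0^+(0^+)$ states, $\sigma$ and $f_0$,
whose masses and mixing are set freely by $\Lambda$. The remaining massive
states are
\begin{equation}\label{spec}
\begin{array}{lll}
r'=\epsilon^ba_0^b/\sqrt2\quad&1^-(0^+)\quad&m^2=8\lambda_1u^2+2\lambda_5w^2,\\
s&2^+(0^+)&m^2=8(\lambda_2+\lambda_3+3\lambda_4)u^2,\\
s'&2^-(0^+)&m^2=8(\lambda_3+3\lambda_4)u^2+2\lambda_5w^2,\\
\pi'&1^+(0^-)&m^2=24\lambda_4u^2+2\lambda_5w^2,\\
wh'-\sqrt3\,u\chi_2&0^-(0^+)&m^2=2\lambda_5(w^2+3u^2).
\end{array}
\end{equation}
The first is $a_0(980)$. As in \cite{BKV}, the equality $m_{a_0}=m_{f_0}$ is a
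choice of parameters. The last four multiplets are exotic. All four are
heavier than $a_0$ when $\lambda_1$ is small and $\lambda_4>0$.

\section{Two-pion and radiative decays of vector mesons}

We use $m_\rho=775.3$ MeV and $f_\pi=92.2$ MeV. Couplings are taken in the
chiral limit, and $m_\pi=139.6$ MeV enters only the $\rho$ phase space. Then
\begin{equation}\label{width}
\Gamma(\rho\to\pi\pi)=\frac{a_\rho}{24\pi f_\pi^2}
\Bigl(\frac{m_\rho^2}4-m_\pi^2\Bigr)^{3/2}=a_\rho\times73.8\ {\rm MeV}.
\end{equation}
The model predicts $g_2^2/4\pi=2.81$, the value fitted in \cite{BKV}, and
$\Gamma=148$ MeV. The measured $\rho^0$ width is $147.4\pm0.8$ MeV \cite{PDG}.
The tree diagrams for $\rho^0\to\pi^+\pi^-\gamma$ contain only the minimal
pion vertices, so they coincide with those of \cite{BKV}.

We now show that this width cannot be reached without isospin-two states.
Consider any renormalizable theory with a compact gauge algebra $\g$ and a
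global chiral algebra with generators $L^b,R^b$ commuting with $\g$. All
generators act on the real, canonically normalized scalars by antisymmetric
matrices, with $[L^b,L^c]=\epsilon_{bcd}L^d$ and so on. The vacuum $v$ is
annihilated by the isospin
\[
I^b=L^b+R^b+t^b,\qquad t^b\in\g,\qquad [t^b,t^c]=\epsilon_{bcd}t^d .
\]
The pion direction $p^b$ is the part of $(L^b-R^b)v$ orthogonal to the
absorbed directions $\g v$. Thus
\[
p^b=X^bv,\qquad X^b=L^b-R^b+Y^b,\qquad
\langle p^b,p^c\rangle=f_\pi^2\delta_{bc},\quad f_\pi>0,
\]
for some isotriplet $Y^b\in\g$. Models with three flavors are included, by
restriction to the two-flavor subgroup. Fermions play no role at the tree
level.

Let $\g$ contain $n$ isotriplets, vector or axial. Let $T_k^b$ be the
generators of the massive eigenstates, with the gauge couplings included.
Their masses are $m_k=|T_k^3v|$, and their couplings to pions are
$g_{k\pi\pi}=\langle p^2,T_k^3p^1\rangle/f_\pi^2$. Put
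\[
a=4f_\pi^2\sum_kg_{k\pi\pi}^2/m_k^2\ \ge a_\rho .
\]
The statement is the following.

\emph{If no physical scalar has isospin two, then $a<4/3$. If no gauge field
has isospin two either, then}
\begin{equation}\label{bound}
a_\rho\le a\le\frac43\Bigl[1-\frac1{(n+1)^2}\Bigr].
\end{equation}
\emph{For every $n\ge1$ there is a model whose lightest vector meson attains
this bound.}

The proof starts from a sum rule. Sum rules of this kind are known for chains
of $SU(2)$ groups and their five-dimensional limit, where $a=4/3$
\cite{moose}. The opposite sign of the isospin-two term is also known
\cite{FRU}. We need a form valid for any $\g$.

For $T\in\g$ we have $[X^b,T]\in\g$ and $p^c\perp\g v$, so
\begin{equation}\label{id}
\langle Tv,X^bX^cv\rangle=-\langle Tp^b,p^c\rangle .
\end{equation}
The right side is antisymmetric in $b,c$. Hence in the decomposition
\[
\tfrac12\{X^b,X^c\}v=\delta_{bc}N+W^{bc}
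\]
both the isoscalar $N$ and the traceless isotensor $W^{bc}$ are orthogonal to
$\g v$. They are physical scalar directions. Next, $[X^1,X^2]=I^3+Z$ with
$Z=[Y^1,Y^2]-t^3\in\g$. The vector $Zv$ is the third component of an
isotriplet, so it lies in the span of the orthogonal vectors $T_k^3v$.
By (\ref{id}), $\langle T_k^3v,Zv\rangle=-2f_\pi^2g_{k\pi\pi}$, which gives
\begin{equation}\label{Z}
|Zv|^2=af_\pi^2 .
\end{equation}
Using $I^3p^2=-p^1$ and (\ref{id}) with $T=Z$, we obtain
\[
\langle X^1p^1,X^2p^2\rangle-\langle X^2p^1,X^1p^2\rangle
=-\langle p^1,(I^3+Z)p^2\rangle=f_\pi^2-\tfrac12|Zv|^2 .
\]
Isospin invariance makes $\langle W^{bc},W^{de}\rangle$ proportional to the
projector on symmetric traceless tensors, so
$\langle W^{11},W^{22}\rangle=-\frac23|W^{12}|^2$. The two products on the
left are then $|N|^2-\frac23|W^{12}|^2$ and $|W^{12}|^2-\frac14|Zv|^2$.
Therefore
\begin{equation}\label{sum}
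f_\pi^2\bigl(1-\tfrac34a\bigr)=|N|^2-\tfrac53|W^{12}|^2 .
\end{equation}
As a check, model (\ref{L}) has $|N|^2=u^2/3$ and $|W^{12}|^2=u^2/2$, which
gives $a=2$. Without isotensor scalars $W=0$, while $N\ne0$ because
$\langle v,N\rangle=-f_\pi^2$. This proves $a<4/3$.

For (\ref{bound}) we must show $|N|^2\ge f_\pi^2/(n+1)^2$. We first reduce
$\g$ to a sum of $su(2)$ algebras, by a construction of Tits \cite{Tits}.
Let $\mathcal J$ be the $n$-dimensional space of isotriplets
$x=(x^1,x^2,x^3)$ in $\g$. Since $\g$ has no isotensor,
\[
[x^b,y^c]=\epsilon_{bcd}(x\circ y)^d+\delta_{bc}\Delta(x,y).
\]
Here $\circ$ is commutative with unit $t$, and $\Delta$ is antisymmetric. The
Jacobi identities for $(x^1,y^2,z^3)$ and $(x^1,y^1,z^2)$ give
\begin{align}
&\Delta(x\circ y,z)+\Delta(y\circ z,x)+\Delta(z\circ x,y)=0,\label{J1}\\
&[\Delta(x,y),z^b]=\bigl(y\circ(x\circ z)-x\circ(y\circ z)\bigr)^b .\label{J2}
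\end{align}
By (\ref{J1}), $\Delta(x\circ x,x)=0$. By (\ref{J2}), the multiplications by
$x$ and by $x\circ x$ then commute, which is the Jordan identity. An invariant
scalar product on $\g$ induces one on $\mathcal J$ with
$(x\circ y,z)=(x,y\circ z)$. So $\mathcal J$ is a Euclidean Jordan algebra.

In such an algebra every element is a real combination of orthogonal
idempotents which sum to the unit (Theorem III.1.1 of \cite{FK}). Hence
\[
Y=\sum_{i=1}^\ell y_ie_i,\qquad t=\sum_{i=1}^\ell e_i,\qquad
e_i\circ e_j=\delta_{ij}e_i,\qquad \ell\le n .
\]
Equation (\ref{J1}) with $x=y=e_i$, $z=e_j$ gives $\Delta(e_i,e_j)=0$. So the
$e_i^b$ generate $\ell$ commuting copies of $su(2)$. Adjoin $e_0=R$ with
$y_0=-1$ and $e_{\ell+1}=L$ with $y_{\ell+1}=1$. Then $I=\sum e_i$ and
$X=\sum y_ie_i$.

Decompose $v$ according to its spins $(j_0,\dots,j_{\ell+1})$ under these
algebras. Each component is an isoscalar. A product of spins which contains
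isospin zero contains every integer isospin up to $\sum j_i$. Neither physical
nor absorbed scalars have isospin two, so $\sum j_i\le1$. Thus, apart from
singlets, $v$ consists of components $v_{ij}$ with $j_i=j_j=\frac12$. On them
\[
X^3v_{ij}=2x_{ij}e_i^3v_{ij},\qquad X^3X^3v_{ij}=-x_{ij}^2v_{ij},\qquad
x_{ij}=\tfrac12(y_i-y_j).
\]
With $c_{ij}=|v_{ij}|^2$ we get
\begin{equation}\label{net}
f_\pi^2=\sum_{i<j}c_{ij}x_{ij}^2,\qquad |N|^2=\sum_{i<j}c_{ij}x_{ij}^4,\qquad
\sum_jc_{ij}x_{ij}=0\quad(1\le i\le\ell).
\end{equation}
The last equation is the condition $p^3\perp e_i^3v$.

It is also Kirchhoff's law for a network with conductances $c_{ij}$,
potentials $y_i/2$ and unit voltage between $L$ and $R$. The currents
$c_{ij}|x_{ij}|$ run downhill, so they form no cycles. They can therefore be
split into currents $\mu_\gamma\ge0$ along downhill paths $\gamma$ from $L$ to
$R$. Each path has at most $n+1$ links, and its voltage drops sum to 1. Hence
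$f_\pi^2=\sum\mu_\gamma$, and by convexity
\[
|N|^2=\sum_\gamma\mu_\gamma\sum_{(ij)\in\gamma}|x_{ij}|^3
\ge\frac{f_\pi^2}{(n+1)^2}.
\]
Together with (\ref{sum}) this proves (\ref{bound}).

For equality, take a chain of $n$ gauge groups $SU(2)$ between $R$ and $L$,
joined by $n+1$ real quartets with equal potentials
$\lambda(|\phi|^2-c)^2$. All drops are $1/(n+1)$, so $a$ attains the bound.
Here $Z=\sum(y_i^2-1)e_i^3\propto\sum b_ie_i^3$ with $b_i=i(n+1-i)$. For gauge
couplings $\gamma_i$ the mass matrix is
$\frac c4\gamma_i\gamma_j(2\delta_{ij}-\delta_{|i-j|,1})$. Choose
$\gamma_i^2\propto b_i$. Since $2b_i-b_{i-1}-b_{i+1}=2$, the vector
$b_i/\gamma_i$ is an eigenvector. It has no nodes, so it is the lightest. Its
generator is proportional to $Z$, so no other state couples to two pions, and
$a_\rho=a$. This completes the proof.

By (\ref{width}), the tree width without isotensors is at most 74 MeV with
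$\rho$ alone and 87 MeV with $\rho$ and $a_1$. It stays below 99 MeV with any
number of vector mesons. Adding axial mesons and ordinary scalar nonets, as
proposed in \cite{BKV}, therefore cannot give the observed width at the tree
level in a chirally invariant renormalizable theory.

\section{Higgs representations, effective vertices and scalar mesons}

We now admit isotensors and keep $\rho$ as the only isotriplet gauge field.
Parity is assumed to exchange $L$ and $R$, and to fix $t$ and $v$.

\emph{If no scalar has isospin above two, then}
\begin{equation}\label{rigid}
a_\rho\le1+\eta\le2,
\end{equation}
\emph{where $\eta$ is the fraction of $f_\pi^2$ supplied by
$(\frac12,1,\frac12)$ multiplets. The KSRF relation holds if and only if all
other nonsinglet vacuum shifts vanish.}

Indeed, parity gives $(L^b-R^b)v\perp t^cv$, so $Y=0$ and $Z=-t^3$. Split $v$
into components $v_\alpha$ with spins $(j_L,j,j_R)$. On each of them
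$(L^b+R^b)v_\alpha=-t^bv_\alpha$. Equation (\ref{Z}) and the parallelogram
identity give
\begin{align}
3a_\rho f_\pi^2&=\sum_\alpha C_\alpha|v_\alpha|^2,&C&=j(j+1),\nonumber\\
3f_\pi^2&=\sum_\alpha A_\alpha|v_\alpha|^2,&
A&=2j_L(j_L+1)+2j_R(j_R+1)-j(j+1).\label{cas}
\end{align}
The three spins must obey the triangle inequalities. Their sum is the largest
isospin in the multiplet, and must be an integer not exceeding 2. Up to
$L\leftrightarrow R$, the nonsinglet cases are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(j_L,j,j_R)&(\frac12,0,\frac12)&(1,0,1)&(1,\frac12,\frac12)&
(\frac12,\frac12,0)&(1,1,0)&(\frac12,1,\frac12)\\\hline
C&0&0&3/4&3/4&2&2\\
A&3&8&19/4&3/4&2&1
\end{array}
\]
In the last column $C=2A$, and in all others $C\le A$. This proves the
statement.

The Higgs status of $a_0$ explains why $\Phi$ is complex. Let $Q$ be the
$U(1)$ generator of $\omega$. The vertex $a_0\rho\omega$ comes from the term
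$g_1g_2\,\omega^\mu\rho^b_\mu\langle Q\phi,t^b\phi\rangle$, and is present only
if $Qt^bv\ne0$. The representation $(\frac12,1,\frac12)$ is of real type, so
$Q$ acts as an antisymmetric matrix on its copies. At least two real copies
are needed. Thus $\Phi$ is the smallest multiplet in this class which gives
both the KSRF relation and this vertex. In model (\ref{L}) the term is
$g_1g_2\,\omega^\mu V^b_\mu\epsilon_{bcd}\im H_{cd}$, so
\begin{equation}
L_{a_0\rho\omega}=g_{a_0\rho\omega}\,a_0^b\rho^b_\mu\omega^\mu,\qquad
g_{a_0\rho\omega}=2\sqrt2\,g_1g_2u=\frac{2m_\rho m_\omega}{\sqrt{3f_\pi^2+w^2}}.
\end{equation}

The isoscalar vertices are fixed in every model which attains $a_\rho=2$ in
(\ref{rigid}). Let $v_*$ be the $(\frac12,1,\frac12)$ part of $v$. Then
\[
|v_*|^2=3f_\pi^2,\qquad \sum_bX^bX^bv=-v_*,\qquad \sum_bt^bt^bv=-2v_* .
\]
For an isoscalar mass eigenstate $S$ with unit direction $n_S$, put
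$c_S=\langle n_S,v_*\rangle/|v_*|$, so that $\sum c_S^2=1$. Differentiating
$\nabla U(e^{\theta X^3}v)=0$ twice gives
$U'''(n_S,p^3,p^3)=-m_S^2\langle n_S,X^3X^3v\rangle$. This determines the
$S\pi\pi$ vertex, and the kinetic term determines $S\rho\rho$:
\begin{equation}\label{S}
L_S=\frac{c_SS}{\sqrt3f_\pi}
\Bigl(m_\rho^2\rho^b_\mu\rho^{b\mu}-\tfrac12m_S^2\pi^b\pi^b\Bigr),\qquad
\Gamma(S\to\pi\pi)=\frac{c_S^2m_S^3}{32\pi f_\pi^2}.
\end{equation}
One number $c_S$ controls both couplings, whatever the potential.

For $f_0(980)$ the width (\ref{S}) is $c_{f_0}^2\times1.1$ GeV. The measured
width is at most about 100 MeV \cite{PDG}, so $c_{f_0}^2\lesssim0.1$. The
assignment of \cite{BKV}, in which $g_{\sigma\rho\rho}=0$ and $f_0$ is the
radial partner of $\rho$, would mean $c_{f_0}^2=1$ and is excluded in this
class. In model (\ref{L}) the partner of $\rho$ is the broad
$\sigma\simeq h$, while $f_0\simeq\chi_1$ is a Higgs boson of $\omega$. The
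isotensor $s$ has the vertex $-m_s^2s_{bc}\pi^b\pi^c/2f_\pi$ and the width
$m_s^3/32\pi f_\pi^2$. This exceeds $m_s$ when $m_s>0.93$ GeV, so a heavy $s$
is strongly coupled and would not be a narrow resonance.

Constituent quarks can be attached through a $\sigma$-model quartet $\Sigma$
with Yukawa coupling $\varkappa$. Both $q$ and $\Sigma$ are taken to be
singlets of the gauge $SU(2)$, and $q$ couples vectorially to $B$ and
$\omega$. The nonnegative terms
$\lambda_6(\Sigma^2-v_\sigma^2)^2+\lambda_7|\Sigma^T\Phi|^2$ align $\Sigma$
with the fourth axis, and $m_q=\varkappa v_\sigma$. From (\ref{cas}),
\begin{equation}
f_\pi^2=u^2+v_\sigma^2,\qquad
a_\rho=2\Bigl(1-\frac{m_q^2}{\varkappa^2f_\pi^2}\Bigr).
\end{equation}
The pion has a component $v_\sigma/f_\pi$ in $\Sigma$, so its quark coupling
is exactly $m_q/f_\pi$. The triangle diagrams for $\pi^0\to\gamma\gamma$ and
$\omega\to\pi^0\gamma$ are then those of \cite{BKV}. The price is a shift of
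$a_\rho$, to 1.8 for $m_q=175$ MeV and $\varkappa=6$. These quarks do not
generate the vertices $\rho\pi\gamma$ and $\rho\omega\pi$, which need fermions
charged under the gauge $SU(2)$.

\section{Conclusions}

The $U_0(1)\times U(1)\times SU(2)$ model has a renormalizable, chirally
invariant form in which one vacuum shift gives both $f_\pi$ and $m_\rho$.
Universality, vector dominance and the KSRF relation follow from the
representation $(\frac12,1,\frac12)$, and the $\rho$ width becomes a
prediction. The bound (\ref{bound}) and the sum rule (\ref{sum}) show that
isotensor scalars are necessary for any gauge group. Relation (\ref{rigid})
shows that the representation is unique when $\rho$ is the only isotriplet
gauge field and higher isospins are absent. Both $a_0(980)$ and $f_0(980)$ keep
their Higgs status, but $f_0$ belongs mainly to $\omega$.

These are tree-level results. Loop corrections to (\ref{main}) are finite, but
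their natural sizes are $g_2^2/8\pi^2\simeq0.45$ and $m^2/(4\pi f_\pi)^2$ for
scalars of mass $m$. The percent-level agreement of the $\rho$ width is
therefore better than the approximation warrants. The exotic states in
(\ref{spec}) have no established experimental counterparts. If isotensor
scalars are not admitted, our bounds exclude the observed $\rho$ width at the
tree level in every chirally invariant renormalizable gauge model. Isospin
violation and the anomalous vertices of $\rho$ have not been treated here.

\end{document}
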